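\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{ques1}{Question 1}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
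\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\Sb}{\overline{\mathscr{S}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Automorphic forms modulo $p^m$ outside the Griffiths--Schmid cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic $p$ there are automorphic forms whose weights cannot occur in characteristic zero. We study how far such forms can be lifted. On a Hodge-type Shimura variety with good reduction at an odd prime $p$, a form modulo $p^m$ which is nonzero modulo $p$ and has weight $\lambda$ outside the Griffiths--Schmid cone satisfies $m\leq c\|\lambda\|/p$, with $c$ independent of $p$ and of the level. Linear growth does occur along every such ray in the interior of the mod $p$ weight cone. The upper bound is the degree $0$ case of an integral version of the Griffiths--Schmid vanishing theorem, which we prove in all degrees. For Hilbert--Blumenthal varieties the constants are explicit, and for surfaces at an inert prime the leading constant is optimal up to a factor $p/(p-1)$.
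\end{abstract}

\section{Introduction}

This paper proves vanishing results for automorphic vector bundles over $\ZZ/p^m$. They connect the known results in characteristic $p$ with those in characteristic zero. We first recall the case of Hilbert--Blumenthal varieties. Let $\mathbf F$ be a totally real field of degree $n$, unramified at $p$, and let $\Sigma$ be its set of embeddings into $\overline\QQ_p$, with the action of Frobenius $\sigma$. For $\kk\in\ZZ^\Sigma$ put $\omega^{\kk}=\bigotimes_\tau\omega_\tau^{k_\tau}$ (we use the classical sign convention). In characteristic zero, a nonzero section of $\omega^{\kk}$ has $k_\tau\geq0$ for all $\tau$. In characteristic $p$ one also has the partial Hasse invariants (\cite{AG}), of weights $pe_{\sigma^{-1}\tau}-e_\tau$. Diamond--Kassaei and Goldring--Koskivirta showed that these account for all new weights:

\begin{thm1}[\cite{DK,GK18}]
The weight of a nonzero mod $p$ Hilbert modular form lies in the cone spanned over $\QQ_{\geq0}$ by the weights of the partial Hasse invariants.
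\end{thm1}

Koskivirta (\cite{Kos}) extended this to all Ekedahl--Oort strata and to all Shimura varieties of $A_1$-type. The picture for a general Shimura variety of Hodge type is similar. Weights in characteristic zero lie in the Griffiths--Schmid cone $\Ccal_{\GS}$ (\cite{GK22}). Weights in characteristic $p$ span a cone $\Ccal_K$ which is usually larger, and the Cone Conjecture of \cite{GK18} describes it by means of the stack of $G$-zips. We will not use this conjecture.

A form whose weight is outside $\Ccal_{\GS}$ does not lift to characteristic zero, but it may lift part of the way. Let $\Sb$ be a connected component of a smooth toroidal compactification of the integral model over $\WW=W(\overline\FF_p)$, with boundary $D$. Let $\Vcal(\lambda)$ be the automorphic vector bundle of weight $\lambda$. We define the \emph{depth} of $\lambda$ by
\[
\dep(\lambda)=\sup\{m\geq 1 \mid \Vcal(\lambda)/p^m \text{ has a global section which is nonzero modulo }p\},
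\]
and $\dep(\lambda)=0$ if there is no such $m$. When the depth is finite, $p^{\dep(\lambda)}$ is the exponent of the torsion of $H^1(\Sb,\Vcal(\lambda))$. The results above concern the condition $\dep(\lambda)\geq1$. Their integral counterpart is:

\begin{ques1}
How large is $\dep(\lambda)$ for $\lambda\notin\Ccal_{\GS}$? Is it bounded independently of the level?
\end{ques1}

The usual source of forms modulo $p^m$ is the canonical lift of $f^{p^{m-1}}$, for a mod $p$ form $f$. These lifts are used in \cite{ERX,GK19} to attach Galois representations to torsion classes. They only give a depth which is logarithmic in the weight. We show that the true growth is linear.

Throughout, $p$ is an odd prime at which the level is hyperspecial. Weights are dominant for the Levi subgroup $L$ attached to the Hodge cocharacter $\mu$. We write $\Phi^+$ for the positive roots, $\Phi^+_{\nc}$ for those outside $L$, and $\|\cdot\|$ for the norm on weights defined in section \ref{sec-notation}. A constant is called \emph{structural} if it depends only on the complex group $\mathbf G_\CC$, on $\mu$ and on the weights of the symplectic representation. Such a constant is independent of $p$, of the level, and of the $\QQ$-form of the group.

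\begin{thma}
Let $\lambda\notin\Ccal_{\GS}$.
\begin{enumerate}
\item[(1)] One has $\dep(\lambda)\leq c\|\lambda\|/p$ for a structural constant $c$.
\item[(2)] If $\lambda$ lies in the interior of $\Ccal_K$, there is an integer $b\geq1$ such that $\dep(tb\lambda)>t$ for all $t\geq1$. Moreover, the torsion submodule of $H^1(\Sb,\Vcal(tb\lambda))$ has length $\asymp t^{|\Phi^+|+1}$ as $t\to\infty$.
\end{enumerate}
\end{thma}

Part (1) comes from a theorem in all cohomological degrees. For $x\in\RR$ put
\[
q_x(\lambda)=\#\{\alpha\in\Phi^+_{\nc}\mid\langle\lambda,\alpha^\vee\rangle>x\}.
\]
Griffiths and Schmid (\cite{GS}) proved that on a compact quotient over $\CC$, and for $\lambda$ far from the walls, the cohomology of $\Vcal(\lambda)$ is concentrated in degree $q_0(\lambda)$. Partial Hasse invariants show that this fails modulo $p$, however far from the walls one goes. The next theorem bounds the failure.

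\begin{thmb}
There is a structural constant $c$ with the following property. For every weight $\lambda$ and every $\WW$-module $R$, the groups
\begin{enumerate}
\item[(1)] $H^i(\Sb,\Vcal(\lambda)\otimes R)$ for $i<q_c(\lambda)$,
\item[(2)] $H^i(\Sb,\Vcal(\lambda)(-D)\otimes R)$ for $i>q_{-c}(\lambda)$
\end{enumerate}
are killed by $p^e$, where $e=\lfloor c(1+\|\lambda\|)/p\rfloor$.
\end{thmb}

In particular, for an integer $N\geq c(1+\|\lambda\|)$, the single integer $N!$ kills these groups at all levels and all good odd primes. For $p>N$ they vanish. Vanishing for $p$ large with respect to the weight is due to Lan--Suh (\cite{LS1,LS2}) in the PEL case, with explicit conditions on the weight; see also \cite{Ale} for Siegel varieties. Theorem B requires no relation between $p$ and $\lambda$, and by Theorem A(2) the linear dependence on $\lambda$ cannot be improved.

In the Hilbert--Blumenthal case everything is explicit. Put
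\[
e(\kk)=\Big\lfloor v_p(n!)+\frac{n+\sum_\tau|k_\tau|}{p-1}\Big\rfloor,\qquad \mathbf 2=(2,\dots,2).
\]

\begin{thmc}
For a Hilbert--Blumenthal variety, any $\kk\in\ZZ^\Sigma$ and any $\WW$-module $R$:
\begin{enumerate}
\item[(1)] $H^i(\Sb,\omega^{\kk}\otimes R)$ is killed by $p^{e(\kk)}$ for $i<\#\{\tau\mid k_\tau<0\}$.
\item[(2)] $H^i(\Sb,\omega^{\kk}(-D)\otimes R)$ is killed by $p^{e(\kk-\mathbf 2)}$ for $i>\#\{\tau\mid k_\tau\leq2\}$.
\end{enumerate}
\end{thmc}

For example, suppose that $l_0$ of the $k_\tau$ are equal to $1$ and that the others are at least $3$. Then the cohomology of $\omega^{\kk}(-D)$ lies in degrees $[0,l_0]$, up to torsion whose exponent is bounded independently of the level. This is the range required by the method of Calegari--Geraghty (\cite{CG}). Our last result shows that the coefficient $1/(p-1)$ cannot be lowered below $1/p$.

\begin{thmd}
Assume that $n=2$ and that $p$ is inert in $\mathbf F$. At any fixed level, as $k\to\infty$,
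\[
\frac kp-O(\sqrt k)\ \leq\ \dep(k,-1)\ \leq\ \frac{k+3}{p-1}.
\]
\end{thmd}

We now describe the method. On the $p$-adic generic fiber, $\Vcal(\lambda)$ has two integral structures. One comes from $\Sb$. The other, studied by Scholze (\cite{Sch15}) and Pilloni--Stroh (\cite{PS}), comes from a flag variety through the Hodge--Tate filtration. The dominant cone of this flag variety is exactly $\Ccal_{\GS}$, and the second structure obeys the Borel--Weil--Bott pattern up to small torsion. A theorem of Fargues (\cite{Far}) shows that the two structures differ by $p^{O(\|\lambda\|/p)}$, and this is the main term in our bounds. The lower bounds are proved independently. For Theorem D we compute the conormal bundle of a one-dimensional Ekedahl--Oort stratum inside the integral model.

Several ideas are borrowed. The Frobenius argument of section \ref{sec-ample} is that of Bhatt's almost Kodaira vanishing theorem (\cite{Bha}). Lan--Pan (\cite{LP}) and Pan (\cite{Pan}) have applied Bhatt's theorem to the rational completed cohomology of Shimura varieties. Our use of a resolution of the diagonal follows Beilinson (\cite{Bei}), and its combination with Frobenius is in the spirit of Arapura (\cite{Ara}). The splitting in section \ref{sec-split} is a variant of the argument of Deligne--Illusie (\cite{DI}), built on the torsor of liftings of \cite{AGT}; compare \cite[\S8]{BMS}.

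Section 2 fixes notation. Section 3 compares the two integral structures and their cohomology. Section 4 contains two lemmas on flag varieties over $\WW$. Theorems A and B are proved in section 5, and Theorems C and D in section 6.

\section{Shimura varieties}

\subsection{Notation}\label{sec-notation}

Let $(\mathbf G,\mathbf X)$ be a Shimura datum of Hodge type and dimension $d\geq1$, with faithful symplectic representation $V$. Let $K=K_pK^p$ be a neat level with $K_p=\mathcal G(\ZZ_p)$ hyperspecial. By Zarhin's trick, after replacing $V$ by a sum of copies of itself, we may assume that $\mathcal G$ acts on a self-dual lattice $\Lambda\subset V_{\QQ_p}$.

The group $G=\mathcal G_\WW$ is split. Let $P$ be the parabolic subgroup of the Hodge filtration, $P^+$ the opposite one, and $L=P\cap P^+$ the centralizer of $\mu$. Choose $T\subset B\subset P$ with $T\subset L$. As in \cite{Kos}, the positive roots are those which do not occur in $B$. One has $|\Phi^+_{\nc}|=d$, and the Weyl group of $L$ permutes $\Phi^+_{\nc}$. The Griffiths--Schmid cone is
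\[
\Ccal_{\GS}=\{\lambda\in X^*(T)\mid \lambda\text{ is $L$-dominant and }\langle\lambda,\alpha^\vee\rangle\leq0\text{ for all }\alpha\in\Phi^+_{\nc}\}.
\]
The weights $\nu$ of $T$ on $\Lambda_\WW$ span $X^*(T)_\RR$. We use the Weyl-invariant norm
\[
\|\lambda\|=\min\Big\{\sum_\nu|a_\nu|\ \Big|\ \lambda=\sum_\nu a_\nu\nu,\ a_\nu\in\RR\Big\}.
\]

A \emph{module} for an algebraic group over $\WW$ is an algebraic representation on a finitely generated $\WW$-module. It is a \emph{lattice} if it is free over $\WW$. Two objects of a linear category are \emph{$a$-isogenous} if there are maps in both directions whose two composites are multiplication by the scalar $a$.

\subsection{Automorphic vector bundles}\label{sec-avb}

By \cite{Kis,Mad}, the Shimura variety has a smooth model over $\WW$, with a smooth projective toroidal compactification whose boundary is a relative simple normal crossings divisor. Let $\Sb$ be a connected component, $D$ its boundary and $\overline S$ its special fiber. The universal abelian scheme $A$ extends to a semi-abelian scheme over $\Sb$. The Hodge line bundle is the pullback of an ample line bundle on the minimal compactification. We write $\Omega^i=\Omega^i_{\Sb/\WW}$.

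The Hodge filtration defines a $P$-torsor on $\Sb$ (\cite{Mad}, see also \cite[\S6]{GK19}), hence an $L$-torsor. Each $L$-lattice $M$ gives a vector bundle $\Vcal(M)$, and $\Vcal(\Lambda_\WW)=\Lie(A)\oplus\omega_{A^\vee}$. For $L$-dominant $\lambda$, put $V(\lambda)=\Ind_{B\cap L}^L(\lambda)$ and $\Vcal(\lambda)=\Vcal(V(\lambda))$. All weights of $V(\lambda)$ have norm at most $\|\lambda\|$. The Kodaira--Spencer isomorphism gives
\begin{equation}\label{eq-KS}
\Omega^d\simeq\Vcal(\kappa)(-D),\qquad \kappa=-\sum_{\alpha\in\Phi^+_{\nc}}\alpha.
\end{equation}
The flag space $\mathscr Y\to\Sb$ is the associated $P/B$-bundle. It has relative dimension $|\Phi^+|$ over $\WW$, and its special fiber is integral. It carries line bundles $\Lcal(\lambda)$ with $H^0(\mathscr Y,\Lcal(\lambda)/p^m)=H^0(\Sb,\Vcal(\lambda)/p^m)$. We let $\Ccal_K\subset X^*(T)_\RR$ be the convex cone spanned by the weights of positive depth. It contains the zip cone of \cite{GK18}.

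\subsection{Depth and torsion}

\begin{lemma}\label{lem-depth}
One has $\dep(N\lambda)\geq\dep(\lambda)$ for $N\geq1$. If $\dep(\lambda)$ is finite, then $H^0(\Sb,\Vcal(\lambda)/p^m)=H^1(\Sb,\Vcal(\lambda))[p^m]$ for all $m$, and the torsion of $H^1(\Sb,\Vcal(\lambda))$ has exponent $p^{\dep(\lambda)}$.
\end{lemma}

\begin{proof}
For the first assertion, take powers of sections on $\mathscr Y$. If the depth is finite then $H^0(\Sb,\Vcal(\lambda))=0$, since a nonzero section can be divided by $p$ until it is nonzero modulo $p$. The equality follows from the long exact sequence. Finally, a section modulo $p^m$ is nonzero modulo $p$ if and only if it is not killed by $p^{m-1}$.
\end{proof}

\begin{lemma}\label{lem-UCT}
Let $\Ecal$ be a vector bundle on $\Sb$. If $p^e$ kills $H^i(\Sb,\Ecal/p^m)$ for all $m$, then it kills $H^i(\Sb,\Ecal\otimes R)$ and $H^{d-i}(\Sb,\Ecal^\vee\otimes\Omega^d\otimes R)$ for every $\WW$-module $R$.
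\end{lemma}

\begin{proof}
The perfect complex $R\Gamma(\Sb,\Ecal)$ is a direct sum of shifts of cyclic $\WW$-modules, and the first assertion is clear for each summand. The second follows from the first by Serre duality over $\WW/p^m$.
\end{proof}

\section{Two integral structures}

\subsection{Preliminaries}\label{sec-prelim}

Let $\mathfrak o$ be the ring of integers of $\CC_p$, with $v(p)=1$. Fix a compatible system $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ of roots of unity, which trivializes Tate twists. For a module $H$ over $\mathfrak o$ or $\WW$, let $\ex(H)$ be the infimum of $v(a)$ over the scalars $a$ which kill $H$. This number is subadditive in exact sequences. An $\mathfrak o$-module is \emph{almost zero} if $\ex(H)=0$. For a $\WW$-module $H$ of finite length, $\ex(H\otimes\mathfrak o)=\ex(H)$ is an integer.

Let $\overline X$ be the adic space of $\Sb_{\CC_p}$ and $j\colon X\to\overline X$ the complement of the boundary. We use the sheaves $\Oh^+\subset\Oh$ on the pro-\'etale site (\cite{Sch13}). A vector bundle $\Ecal$ on $\Sb$ pulls back to a locally free $\Oh^+$-module $\Ecal^+$. We put $H^i_c(X,\Fcal)=H^i(\overline X,j_!\Fcal)$.

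We only apply this to bounded complexes whose cohomology sheaves are finite extensions of $\Oh^+/p$-vector bundles. Such sheaves come from the \'etale site and have the same cohomology there (\cite[Corollary 3.17]{Sch13}, \cite[\S1.3]{Zav}). So $H^i_c$ is the compactly supported \'etale cohomology of \cite{Hub}. It can be computed on any compactification of $X$, and for a sheaf it vanishes when $i>2d$.

\subsection{The Hodge--Tate torsor}

The tower of levels at $p$ is a pro-\'etale $K_p$-torsor over $X$, whose local system attached to $\Lambda$ is $T_pA$. There is a Hodge--Tate exact sequence
\[
0\to\Lie(A)\otimes\Oh\to T_pA\otimes\Oh\to\omega_{A^\vee}\otimes\Oh\to0,
\]
whose first map is dual to the second map for $A^\vee$. Let $\omega^{\rm mod}$ be the image of $T_pA\otimes\Oh^+$ in the last term. We need three known facts.
\begin{enumerate}
\item[(HT1)] The Hodge--Tate filtration reduces the induced $G(\Oh)$-torsor to $P^+$. The above sequence identifies the resulting $L(\Oh)$-torsor with the pullback of the $L$-torsor of section \ref{sec-avb} (\cite[\S2.3]{CS}).
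\item[(HT2)] At every point of $X$, one has $(\zeta_p-1)\,\omega_{A^\vee}^+\subset\omega^{\rm mod}\subset\omega_{A^\vee}^+$. This is the theorem of Fargues on the cokernel of the Hodge--Tate map (\cite{Far}); see \cite[\S1]{PS} for points of semi-abelian reduction.
\item[(HT3)] At sufficiently small level, the minimal compactification of a Siegel variety over $\CC_p$ has a projective formal model with an ample line bundle whose pullback to the open Siegel variety, as an $\Oh^+$-module, is $\det\omega^{\rm mod}$ (\cite[Lemma 2.1.1, Theorem 4.1.1 and the proof of Theorem 4.3.1]{Sch15}).
\end{enumerate}

Put $\Fl=G/P^+$. We identify a $P^+$-module $M$ with a $G$-equivariant coherent sheaf $\widetilde M$ on $\Fl$, and call a character of $L$ \emph{ample} if its line bundle is ample. The character $\kappa$ is ample, since it gives the anticanonical bundle.

Since $\Fl$ is projective, its sheaves of $\Oh$-points and of $\Oh^+$-points agree. Hence the reduction in (HT1) comes from a $P^+(\Oh^+)$-torsor inside the $G(\Oh^+)$-torsor induced by the $K_p$-torsor. Twisting $M\otimes_\WW\Oh^+$ by it, we get a functor $M\mapsto\Hcal(M)$ from representations of $P^+$ to $\Oh^+$-modules on $X$. It is exact, because $\Oh^+$ is flat over $\WW$. One has $\det\omega^{\rm mod}=\Hcal(\chi_0)$, where $\chi_0$ is the ample character of the Pl\"ucker embedding given by $\Lambda$.

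For an algebraic local system $\EE$ of finite abelian $p$-groups on $X$, define
\[
\bH^i(\EE,M)=H_c^{d+i}\big(X,\EE\otimes^{\mathbf L}_\ZZ\Hcal(M)\big).
\]
This is a cohomological functor on the derived category of representations of $P^+$. By section \ref{sec-prelim},
\begin{equation}\label{eq-top}
\bH^i(\EE,M)=0\quad\text{for every $P^+$-module $M$ and every }i>d.
\end{equation}

\subsection{Comparison of lattices}

\begin{lemma}\label{lem-lattice}
Let $M$ be an $L$-lattice whose weights have norm at most $r$. For every $a\in\mathfrak o$ with $v(a)>r/(p-1)$, the sheaves $\Vcal(M)^+$ and $\Hcal(M)$ on $X$ are $a^2$-isogenous.
\end{lemma}

\begin{proof}
By (HT1), we have two $L(\Oh^+)$-torsors inside one $L(\Oh)$-torsor. Locally they differ by some $\gamma\in L(\Oh)$. It suffices to show that at each rank one geometric point, with values in a field $C$, the matrices of $\gamma^{\pm1}$ on $M$ have entries of valuation at least $-r/(p-1)$. Multiplication by $a$ then maps each lattice into the other.

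By (HT2) and its dual, the entries of $\gamma^{\pm1}$ on $\Lambda$ have valuation at least $-1/(p-1)$. Write the Cartan decomposition $\gamma=k_1tk_2$ with $k_1,k_2\in L(\Ocal_C)$ and $t\in T(C)$. Then $|v(\nu(t))|\leq1/(p-1)$ for every weight $\nu$ of $\Lambda$. By the definition of the norm, $|v(\eta(t))|\leq r/(p-1)$ for every weight $\eta$ of $M$, as required.
\end{proof}

\subsection{Comparison of cohomology}\label{sec-split}

\begin{proposition}\label{prop-split}
For every vector bundle $\Ecal$ on $\Sb$ and all $i$ and $m$,
\[
\ex H^i(\Sb,\Ecal\otimes\Omega^d/p^m)\ \leq\ \ex H_c^{d+i}(X,\Ecal^+/p^m)+v(d!)+\frac d{p-1}.
\]
\end{proposition}

\begin{proof}
Let $\mathfrak X$ be the $p$-adic completion of $\Sb_{\mathfrak o}$, and $\pi$ the projection from the pro-\'etale site of $\overline X$ to the Zariski site of $\mathfrak X$. Put $\delta=d!(\zeta_p-1)^d$. We work modulo almost zero modules. We will factor multiplication by $\delta$ on $\Omega^d_{\mathfrak X}/p^m[-d]$ through $R\pi_*j_!(\Oh^+/p^m)$. The proposition follows by tensoring with $\Ecal$ and taking cohomology.

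\emph{Step 1.} The map $\mathbb A_{\inf}/\xi^2\to\Oh^+$, where $\xi=([\varepsilon]-1)/([\varepsilon^{1/p}]-1)$, is a square-zero extension of sheaves of $\WW$-algebras. Its kernel is free of rank one on $\xi$. Since $\Sb$ is smooth over $\WW$, the lifts of $\Ocal_{\Sb}\to\Oh^+$ to a map of $\WW$-algebras with values in $\mathbb A_{\inf}/\xi^2$ form a torsor under the dual of $\Omega^{1,+}$. The affine functions on this torsor form an extension
\begin{equation}\label{eq-ext}
0\to\Oh^+\to\Fcal\to\Omega^{1,+}\to0.
\end{equation}
This construction is functorial for morphisms of smooth $\WW$-schemes. The complex $\Kcal=[\Fcal\to\Omega^{1,+}]^{\otimes d}$, in degrees $0,\dots,d$, is a resolution of $\Oh^+$ with last term $(\Omega^{1,+})^{\otimes d}$. Antisymmetrization gives a map of complexes $\Omega^{d,+}[-d]\to\Kcal$, hence a map
\[
s\colon\Omega^d_{\mathfrak X}[-d]\to R\pi_*\Oh^+.
\]

\emph{Step 2.} Consider a small affine open $\operatorname{Spf}(R)\subset\mathfrak X$ with invertible \'etale coordinates $T_1,\dots,T_d$ defined over $\WW$. Let $R_\infty$ be obtained by adjoining their $p$-power roots and completing. By \cite[Lemmas 5.5 and 5.6]{Sch13}, the cohomology of $\Oh^+$ over this open is the continuous cohomology of $\ZZ_p^d$ with values in $R_\infty$. Moreover $R_\infty=R\oplus R'$, where the cohomology of $R'$ is killed by $\zeta_p-1$. So the cohomology vanishes above degree $d$. In degree $d$ it is the sum of $H^d(\ZZ_p^d,R)\simeq R$ and a module killed by $\zeta_p-1$.

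Over $R_\infty$, the assignment $T_a\mapsto[T_a^\flat]$ is a section of the torsor. The $a$th generator of $\ZZ_p^d$ multiplies $[T_a^\flat]$ by $[\varepsilon]\equiv1+(\zeta_p-1)\xi$. So the boundary map of \eqref{eq-ext} sends $d\log T_a$ to $\pm(\zeta_p-1)$ times the $a$th basis vector of $H^1(\ZZ_p^d,R)$. Taking cup products, $s$ sends $d\log T_1\wedge\dots\wedge d\log T_d$ to $\pm\delta$ times the generator of $H^d(\ZZ_p^d,R)$. Thus $\Omega^d_{\mathfrak X}\to R^d\pi_*\Oh^+$ is injective, with cokernel killed by $\delta$. Multiplication by $\delta$ therefore defines the second arrow in
\[
s'\colon R\pi_*\Oh^+\to R^d\pi_*\Oh^+[-d]\to\Omega^d_{\mathfrak X}[-d],
\]
and $s's=\delta$.

\emph{Step 3.} It remains to factor $s$ modulo $p^m$ through $R\pi_*j_!(\Oh^+/p^m)$. For a set $J$ of components of $D$, let $D_J$ be their intersection, with $D_\emptyset=\Sb$. It is smooth over $\WW$. Let $\Kcal_J$ be the complex of Step 1 for $D_J$, formed with the same exponent $d$. Reduce it modulo $p^m$, view it on the \'etale site, and push it forward to $\overline X$. By functoriality, these complexes form a commutative cube.

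On \'etale sites, the sheaf $\Ocal^+/p^m$ of $D_J$ is the restriction of that of $\overline X$, as one sees on stalks. Hence the total complex of the cube is a resolution of $j_!(\Ocal^+/p^m)$. For $|J|=1$, the composite $\Omega^{d,+}/p^m[-d]\to\Kcal_\emptyset/p^m\to\Kcal_J/p^m$ is zero as a map of complexes, because $\Omega^d_{D_J/\WW}=0$. So the first arrow lifts to the total complex, which gives the factorization.
\end{proof}

Combining this with Lemma \ref{lem-lattice} and the inequality $v(d!)\leq d/(p-1)$, we obtain:

\begin{corollary}\label{cor-compare}
If the weights of an $L$-lattice $M$ have norm at most $r$, then
\[
\ex H^i(\Sb,\Vcal(M)\otimes\Omega^d/p^m)\ \leq\ \ex\bH^i(\ZZ/p^m,M)+\frac{2d+2r}{p-1}.
\]
\end{corollary}

\section{Flag varieties}

\subsection{Borel--Weil--Bott over $\WW$}

The following lemma is Demazure's argument with denominators, as in \cite[II.8]{Jan}. Consider any split reductive group over $\WW$ with a Borel subgroup. Let $\rho$ be the half-sum of the positive roots, $\ell_0$ their number, $w_0$ the longest Weyl element, and $H^i(\lambda)$ the cohomology of the line bundle of weight $\lambda$ on the full flag variety.

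\begin{lemma}\label{lem-BWB}
Let $r\geq1$ satisfy $|\langle\lambda+\rho,\alpha^\vee\rangle|\leq r$ for all roots $\alpha$, and put $N=p^{\ell_0\lfloor\log_pr\rfloor}$.
\begin{enumerate}
\item[(1)] $H^i(\lambda)$ is killed by $N$ unless $i=\#\{\alpha>0\mid\langle\lambda+\rho,\alpha^\vee\rangle<0\}$.
\item[(2)] If $\lambda$ is dominant, then $H^0(\lambda)^\vee$ and $H^0(-w_0\lambda)$ are $N$-isogenous.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be a simple root and $\eta$ a weight with $a=\langle\eta,\alpha^\vee\rangle\geq0$. The derived inductions of $\eta$ and of $s_\alpha\cdot\eta$ to the minimal parabolic of $\alpha$ are lattices, placed in degrees $0$ and $1$. They span the same rational representation and have bases $(e_u)$ and $(\binom aue_u)$ with $0\leq u\leq a$. Since $v\binom au\leq\lfloor\log_p(a+1)\rfloor$, the modules $H^i(\eta)$ and $H^{i+1}(s_\alpha\cdot\eta)$ are $p^{\lfloor\log_p(a+1)\rfloor}$-isogenous for all $i\in\ZZ$.

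Let $w$ have minimal length such that $w(\lambda+\rho)$ is dominant. Its length is the number in (1). Iterating along a reduced word, $H^{i+\ell(w)}(\lambda)$ and $H^i(w\cdot\lambda)$ are $N$-isogenous. If $w\cdot\lambda$ is dominant, the latter vanishes for $i\neq0$ by Kempf's theorem. Otherwise $w\cdot\lambda$ pairs to $-1$ with a simple coroot and has no cohomology. This proves (1). For (2), apply the same isogeny to $H^{\ell_0}(-\lambda-2\rho)\simeq H^0(\lambda)^\vee$.
\end{proof}

\subsection{Resolution of the diagonal}

\begin{lemma}\label{lem-diag}
Let $\chi$ be an ample character and $\Ocal(1)$ its line bundle on $\Fl$. There is an integer $t_\chi$, depending only on the root datum, on $\mu$ and on $\chi$, with the following property. In the derived category of representations of $P^+$, every $P^+$-lattice $M$ is a successive extension of
\begin{enumerate}
\item[(a)] one bounded complex whose cohomology is finitely generated and lies in degrees $<-d$,
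\item[(b)] at most $(2d+1)(d+1)$ objects of the form $E\otimes H^a(\Fl,\widetilde M(-t))\otimes\chi^u[l-a]$, where $E$ is a $G$-lattice, $l\geq0$, $u\geq1$ and $1\leq t\leq t_\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work with the split group over $\ZZ$. An equivariant coherent sheaf on $\Fl\times\Fl$, flat over $\ZZ$, is a quotient of $E\otimes\Ocal(-t,-t)$ for large $t$, where $E$ is the lattice of sections of its twist by $\Ocal(t,t)$. So there is an equivariant exact sequence
\[
0\to\mathcal N\to\Ecal_{2d}\to\dots\to\Ecal_0\to\Ocal_\Delta\to0,\qquad \Ecal_l=E_l\otimes\Ocal(-t_l,-t_l),\quad t_l\geq1.
\]
All terms and kernels are flat over the first factor. Choose $s>\max t_l$. Extend scalars to $\WW$, tensor with $\widetilde M(-s)\boxtimes\Ocal(s)$, and take the derived direct image under the second projection. The term $\Ocal_\Delta$ gives $M$. The term $\mathcal N[2d+1]$ gives an object as in (a), since $\Fl$ has relative dimension $d$. The term $\Ecal_l[l]$ gives
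\[
E_l\otimes R\Gamma(\Fl,\widetilde M(-s-t_l))\otimes\chi^{s-t_l}[l],
\]
which is an extension of $d+1$ objects as in (b). We can take $t_\chi=2s$.
\end{proof}

\section{Cohomology vanishing}

\subsection{Ample characters}\label{sec-ample}

We use the following theorem of Zavyalov (\cite[\S1.4]{Zav}). Let $\mathfrak Z$ be an admissible formal $\mathfrak o$-scheme whose generic fiber has dimension $d$, and let $\Fcal$ be a Zariski-constructible $\FF_p$-sheaf on the generic fiber. Then the derived direct image of $\Fcal\otimes\Ocal^+/p$ on $\mathfrak Z/p$ has almost coherent cohomology sheaves, which are almost zero in degrees $>d$.

\begin{proposition}\label{prop-ample}
For every ample character $\chi$, every $G$-module $E$ and every $\EE$, the group $\bH^i(\EE,E\otimes\chi)$ is almost zero for $i>0$.
\end{proposition}

\begin{proof}
We begin with two reductions. First, for a given $\chi$ it suffices to treat $E=\WW$ and all $\FF_p$-local systems $\EE$. Indeed, after filtering $\EE$ we may assume $p\EE=0$. The complex $\EE\otimes^{\mathbf L}\Hcal(E\otimes\chi)$ then has cohomology sheaves $\EE\otimes_{\FF_p}\Hcal(E'\otimes\chi)$, with $E'=E/p$ in degree $0$ and $E'=E[p]$ in degree $-1$. The sheaf $\Hcal(E')$ depends only on the action of the finite group $\mathcal G(\FF_p)$ on $E'$. It is therefore a direct summand of $\EE'\otimes\Oh^+/p$ for some $\FF_p$-local system $\EE'$.

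Second, when $p\EE=0$, one has for all $r\geq0$
\begin{equation}\label{eq-frob}
\ex\bH^i(\EE,\chi)\leq\ex\bH^i(\EE,\chi^{p^r}).
\end{equation}
Indeed, raising to the power $p^r$ is a semilinear isomorphism $\Hcal(\chi)/p^{1/p^r}\to\Hcal(\chi^{p^r})/p$. So the value of $\ex$ on $H^{d+i}_c(X,\EE\otimes\Hcal(\chi)/p^{1/p^r})$ is $p^{-r}\ex\bH^i(\EE,\chi^{p^r})$. Since $\Hcal(\chi)/p$ is an extension of $p^r$ copies of $\Hcal(\chi)/p^{1/p^r}$, we get \eqref{eq-frob}.

\emph{The case $\chi=\chi_0^u$, $u\geq1$.} By lowering the level, choose a finite \'etale cover $f\colon X'\to X$ which is a closed subvariety of a Siegel variety as in (HT3). Let $\mathfrak Z$ be the flat closure of $X'$ in the formal model, with its ample line bundle $\Acal$. Let $\Ccal$ be the derived direct image on $\mathfrak Z/p$ of the extension by zero of $f^*\EE\otimes\Ocal^+/p$. Then
\[
\bH^i(f_*f^*\EE,\chi_0^u)=H^{d+i}(\mathfrak Z/p,\Ccal\otimes\Acal^u).
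\]
Fix a rational $\epsilon>0$. Each of the almost coherent sheaves $H^0(\Ccal),\dots,H^d(\Ccal)$ receives a map from a finitely presented sheaf, with kernel and cokernel killed by $p^\epsilon$ (\cite[\S1.2]{Zav}). By Serre vanishing, the higher cohomology of its twist by $\Acal^u$ is killed by $p^{2\epsilon}$ for large $u$. Hence, for $i>0$, $\ex\bH^i(f_*f^*\EE,\chi_0^u)$ tends to $0$ as $u\to\infty$. By \eqref{eq-frob}, it is $0$ for every $u\geq1$.

The trace map $f_*f^*\EE\to\EE$ is surjective, and its kernel $\EE_1$ is again a local system. So $\ex\bH^i(\EE,\chi_0^u)\leq\ex\bH^{i+1}(\EE_1,\chi_0^u)$ for $i>0$. We conclude by descending induction on $i$, starting from \eqref{eq-top}.

\emph{The general case.} Apply Lemma \ref{lem-diag} to the character $\chi_0$ and to $M=\chi^{p^r}$. For large $r$, the finitely many line bundles $\widetilde M(-t)$ have no higher cohomology, so only $a=0$ occurs in (b). By the previous case and \eqref{eq-top}, the group $\bH^i(\EE,\chi^{p^r})$ is almost zero for $i>0$. Now apply \eqref{eq-frob}.
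\end{proof}

\subsection{Proof of Theorem B}

Here $c_1,c_2,\dots$ are structural constants. Let $B'\subset P^+$ be the Borel subgroup of $G$ with $B'\cap L=B\cap L$. Its positive roots are those of $L$ together with $-\Phi^+_{\nc}$, so its dominant cone is $\Ccal_{\GS}$. Let $\rho'$ be their half-sum.

Let $\eta$ be an $L$-dominant weight. Apply Lemma \ref{lem-diag} to the character $\kappa$ and to $M=V(\eta)$. The integer $t_\kappa$ is structural. By Kempf's theorem for $L$,
\[
H^a(\Fl,\widetilde M(-t))=H^a(G/B',\eta-t\kappa).
\]
Since $\eta-t\kappa$ is $L$-dominant, the exceptional degree in Lemma \ref{lem-BWB}(1) is $q_0(\eta-t\kappa+\rho')$. For $1\leq t\leq t_\kappa$, this is at most $q_{-c_1}(\eta)$. We may take $r=c_2(1+\|\eta\|)$ in that lemma, and $\lfloor\log_pr\rfloor\leq r/p$. Therefore
\begin{equation}\label{eq-flag}
\ex H^a(\Fl,\widetilde M(-t))\leq c_3(1+\|\eta\|)/p\qquad\text{for }a>q_{-c_1}(\eta).
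\end{equation}

Let $i>q_{-c_1}(\eta)$ and apply $\bH^i(\ZZ/p^m,-)$ to the objects of Lemma \ref{lem-diag}. The object (a) contributes zero, by \eqref{eq-top}. An object (b) with $a\leq q_{-c_1}(\eta)$ contributes an almost zero module by Proposition \ref{prop-ample}, since $i+l-a>0$. The remaining objects are controlled by \eqref{eq-flag}. Adding up, and using Corollary \ref{cor-compare}, we find for all $m$:
\begin{equation}\label{eq-main}
\ex H^i(\Sb,\Vcal(\eta)\otimes\Omega^d/p^m)\leq c_4(1+\|\eta\|)/p\qquad\text{for }i>q_{-c_1}(\eta).
\end{equation}

For part (2), take $\eta=\lambda-\kappa$. Then $\Vcal(\eta)\otimes\Omega^d=\Vcal(\lambda)(-D)$ by \eqref{eq-KS}, and $q_{-c_1}(\eta)\leq q_{-c}(\lambda)$ for a large enough structural $c$. Lemma \ref{lem-UCT} gives the result for all $R$.

For part (1), take $\eta=-w_{0,L}\lambda$, where $w_{0,L}$ is the longest element of the Weyl group of $L$. By Lemma \ref{lem-BWB}(2) for $L$, the bound \eqref{eq-main} remains true, with a larger $c_4$, when $\Vcal(\eta)$ is replaced by $\Vcal(\lambda)^\vee$. Since $w_{0,L}$ permutes $\Phi^+_{\nc}$, one has $q_{-c_1}(\eta)\leq d-q_{c_1}(\lambda)$. So the bound applies in degree $d-i$ whenever $i<q_{c_1}(\lambda)$. The duality statement of Lemma \ref{lem-UCT} finishes the proof. \qed

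\subsection{Proof of Theorem A}

\subsubsection{The upper bound}
Since $\lambda\notin\Ccal_{\GS}$, some $\alpha\in\Phi^+_{\nc}$ satisfies $\langle\lambda,\alpha^\vee\rangle\geq1$. Let $c$ be as in Theorem B and $N=\lfloor c\rfloor+1$. Then $q_c(N\lambda)\geq1$, so Theorem B(1) applies to $N\lambda$ in degree $0$. By Lemma \ref{lem-depth},
\[
\dep(\lambda)\leq\dep(N\lambda)\leq c(1+N\|\lambda\|)/p.
\]
The norm of a nonzero weight is bounded below by a positive structural constant. This proves (1).

\subsubsection{The lower bound}
There are an ample line bundle $\Acal$ on $\mathscr Y$, a weight $\eta$, and a map $\Acal\to\Lcal(\eta)$ which is nonzero modulo $p$. To see this, let $\Acal_0$ be ample on $\Sb$. The direct image of $\Acal_0^{-1}$ on the minimal compactification is globally generated after twisting by a power of the Hodge line bundle. So $\Acal_0$ has a map to that power which is nonzero modulo $p$. Take for $\Acal$ the product of a large power of $\Acal_0$ with a bundle $\Lcal(\eta_0)$ which is ample relative to $\Sb$.

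Choose nonzero mod $p$ forms $f_1,\dots,f_r$ whose weights $\lambda_1,\dots,\lambda_r$ span a cone with $\lambda$ in its interior. After replacing $\Acal$ by a power, we may assume that it has a section $a$ which is nonzero modulo $p$, and that $H^1(\mathscr Y,\Acal\otimes\Lcal(\lambda_i))=0$ for all $i$. Then $af_i$ lifts to a section $s_i$ over $\WW$. For small $\epsilon>0$, the weight $\lambda-\epsilon\eta$ is still in the cone of the $\lambda_i$. So there are integers $b,u\geq1$ and $n_i\geq0$ with
\[
b\lambda=2u\eta+\sum_in_i\lambda_i.
\]
Consider the section
\[
g_t=a^{tu}\prod_i(s_i/a)^{tn_i},
\]
defined where $a$ is invertible. Locally on $\mathscr Y$ one has $s_i/a=\tilde f_i+p\,h_i/a$ with $\tilde f_i$ and $h_i$ regular. In the expansion of the product, each factor $1/a$ comes with a factor $p$. As $a$ is a non-zero-divisor modulo every power of $p$, it follows that $g_t$ extends to a global section modulo $p^{tu+1}$. Its reduction modulo $p$ is $a^{tu}\prod_if_i^{tn_i}\neq0$.

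Multiplication by $g_t$, followed by $\Acal^{2tu}\to\Lcal(2tu\eta)$, therefore gives an injection
\[
H^0(\mathscr Y,\Acal^{tu})/p^{tu+1}\hookrightarrow H^0(\mathscr Y,\Lcal(tb\lambda)/p^{tu+1}).
\]
Hence $\dep(tb\lambda)>t$. The source is free over $\WW/p^{tu+1}$, of rank $\asymp t^{|\Phi^+|}$. By Lemma \ref{lem-depth}, the torsion of $H^1(\Sb,\Vcal(tb\lambda))$ has length $\gg t^{|\Phi^+|+1}$. Conversely, its number of cyclic factors is $\dim H^0(\overline S,\Vcal(tb\lambda))=O(t^{|\Phi^+|})$, and each has length $O(t)$ by part (1). \qed

\section{The Hilbert--Blumenthal case}

\subsection{Proof of Theorem C}

Here $d=n$, $L=T$, $\Fl=(\PP^1)^\Sigma$ and $\Omega^n\simeq\omega^{\mathbf 2}(-D)$. The line bundle $\omega^{\mathbf b}$ is attached to a character $\chi_{\mathbf b}$ whose line bundle on $\Fl$ has degree $b_\tau$ on the factor $\tau$. For $r\geq1$, the kernel of $H^0(\Ocal(r))\otimes\Ocal\to\Ocal(r)$ on $\PP^1_\WW$ is $H^0(\Ocal(r-1))\otimes\Ocal(-1)$, up to a twist by the determinant. Dualizing, with $r=1-b$, we get for each $b\leq0$ an equivariant exact sequence
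\[
0\to\Ocal(b)\to E\otimes\Ocal(1)\to E'\otimes\Ocal(2)\to0
\]
with $G$-lattices $E$ and $E'$. Take the product of these resolutions over the $q$ factors where $b_\tau\leq0$. We obtain a resolution of $\chi_{\mathbf b}$, in degrees $0,\dots,q$, by sums of modules $E\otimes\chi$ with $\chi$ ample. By Proposition \ref{prop-ample}, $\bH^i(\ZZ/p^m,\chi_{\mathbf b})$ is almost zero for $i>q$.

The inclusions (HT2) hold for each $\tau$-component. So $(\omega^{\mathbf b})^+$ and $\Hcal(\chi_{\mathbf b})$ are $(\zeta_p-1)^{\sum|b_\tau|}$-isogenous. By Proposition \ref{prop-split}, $p^{e(\mathbf b)}$ kills $H^i(\Sb,\omega^{\mathbf b}\otimes\Omega^n/p^m)$ for $i>\#\{\tau\mid b_\tau\leq0\}$. By Lemma \ref{lem-UCT}, the choice $\mathbf b=\kk-\mathbf 2$ gives (2), and the choice $\mathbf b=-\kk$ gives (1). \qed

\subsection{The conormal bundle of a stratum}

From now on $n=2$ and $p$ is inert. Write $\Sigma=\{1,2\}$ and $H^1_{\rm dR}(A)=H_1\oplus H_2$. Each $H_\tau$ has rank two and trivial determinant, and contains $\omega_\tau$. In characteristic $p$, the Verschiebung $\mathsf V\colon H_2\to H_1^{(p)}$ restricts to the partial Hasse invariant $h\colon\omega_2\to\omega_1^p$. Its divisor is smooth, nonempty and disjoint from the boundary (\cite{GO,AG}). Let $Z$ be a component of this divisor and $\Ical$ its ideal in the three-dimensional scheme $\Sb$. Near $Z$, the ideal $\Ical$ is generated by $p$ and a lift of $h$.

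\begin{lemma}\label{lem-conormal}
One has $Z\simeq\PP^1$, $\deg\omega_1|_Z=-1$, $\deg\omega_2|_Z=p$ and $\Ical/\Ical^2\simeq\Ocal(p)^{\oplus2}$.
\end{lemma}

\begin{proof}
The first three assertions are well known. On $Z$, the line $\omega_2$ is the kernel of $\mathsf V$, hence the image of Frobenius $\mathsf F$, so $\omega_2\simeq\omega_1^{-p}$. By adjunction the canonical bundle of $Z$ is $\omega_1^2\omega_2^2\cdot\omega_1^p\omega_2^{-1}\simeq\omega_1^2$. Since $\omega_1\omega_2\simeq\omega_1^{1-p}$ is ample on $Z$, the three assertions follow.

The bundle $H_1|_Z$ is an extension of $\Ocal(1)$ by $\Ocal(-1)$, so it is trivial or isomorphic to $\Ocal(1)\oplus\Ocal(-1)$. It carries the Gauss--Manin connection, so its summands have degree divisible by $p$. Hence it is trivial.

Let $Z'$ be the subscheme defined by $\Ical^2$. Since $p$ is odd, the trivial divided powers on $\Ical/\Ical^2$ are compatible with those on $(p)$. Evaluate the Dieudonn\'e crystals (\cite{BBM}) of $A|_Z$ and of its Frobenius twist on $Z'$. We get a vector bundle $H'$ on $Z'$ lifting $H_1^{(p)}|_Z$, and maps $\mathsf V\colon H_2|_{Z'}\to H'$ and $\mathsf F\colon H'\to H_2|_{Z'}$ with $\mathsf{FV}=p$.

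Let $w$ be a local basis of $\omega_2$, and let $x,y\in\Ical/\Ical^2$ be the coordinates of $\mathsf Vw$. The relation $\mathsf{FV}w=pw$ shows that $p\in(x,y)$. Modulo $p$, the map $\mathsf V$ is the usual Verschiebung, so $(x,y)$ reduces to $(h)$. Hence $x$ and $y$ generate $\Ical/\Ical^2$. In other words, $\mathsf V$ defines a surjection
\[
\omega_2|_Z\otimes(H_1^{(p)}|_Z)^\vee\to\Ical/\Ical^2.
\]
Both sides have rank two, and the left side is $\Ocal(p)^{\oplus2}$.
\end{proof}

\subsection{Proof of Theorem D}

The upper bound is Theorem C(1) in degree $0$. For the lower bound, put $\Lcal=\omega_1^k\omega_2^{-1}$, $e=\dep(k,-1)$, $l=\lfloor k/p\rfloor$ and $u=l-e$. We may assume $l\geq6$ and $u>0$, and we must show $u=O(\sqrt k)$. We estimate in two ways the length of $p^eN$, where
\[
N=H^1(\Sb,\Lcal/\Ical^l\Lcal).
\]
On $\overline S$, the self-intersections of $\omega_1$ and $\omega_2$ are zero and $\vartheta=\omega_1\cdot\omega_2$ is positive. The class $\omega=\omega_1+\omega_2$ is nef and $\omega\cdot D=0$.

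\paragraph{An upper bound for the length.}
We claim that $H^2(\Sb,\Ical^l\Lcal)=0$. Its reduction modulo $p$ is $H^2(\overline S,\Ical^l\Lcal/p)$. The surjection $\Ical^l\Lcal/p\to\Lcal|_{\overline S}(-lZ)$ has kernel supported on $Z$, so this group is dual to $H^0(\overline S,\Omega^2\otimes\Lcal^{-1}(lZ))$. Since $Z$ is contained in the divisor of $h$, one has $\omega\cdot Z\leq(p-1)\vartheta$. So the degree of $\Omega^2\otimes\Lcal^{-1}(lZ)$ with respect to $\omega$ is at most
\[
\big(4-(k-1)+l(p-1)\big)\vartheta\leq(5-l)\vartheta<0.
\]
This proves the claim, and also $H^2(\Sb,\Lcal)=0$.

Thus $H^1(\Sb,\Lcal)\to N$ is surjective. By Lemma \ref{lem-depth}, the module $p^eH^1(\Sb,\Lcal)$ is free. Its rank is $r=-\chi(\Lcal)$, which is $O(k)$ by Riemann--Roch because $\omega_1\cdot\omega_1=0$. As $p^l$ kills $N$, we get
\begin{equation}\label{eq-upper}
\operatorname{length}(p^eN)\leq ru.
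\end{equation}

\paragraph{A lower bound for the length.}
By Lemma \ref{lem-conormal}, the graded pieces of $\Lcal/\Ical^l\Lcal$ are
\[
\mathcal Q_i=\Lcal\otimes\Sym^i(\Ical/\Ical^2)\simeq\Ocal(pi-k-p)^{\oplus(i+1)},\qquad 0\leq i<l.
\]
They have no sections, so $N$ has a filtration with graded pieces $H^1(Z,\mathcal Q_i)$. Multiplication by $p$ shifts this filtration by one. On graded pieces it acts through the class of $p$ in $H^0(Z,\Ical/\Ical^2)$, which is nonzero because $\Sb$ is smooth over $\WW$.

Write this class as $\beta_1x_1+\beta_2x_2$, where $x_1,x_2$ index the two summands of $\Ical/\Ical^2$ and $\beta_1,\beta_2\in H^0(\Ocal(p))$, with $\beta_1\neq0$. For $0\leq i<u$, compose $p^e\colon\mathcal Q_i\to\mathcal Q_{i+e}$ with the projection onto the $i+1$ monomials divisible by $x_1^e$. The composite is given by a triangular square matrix with diagonal entries $\beta_1^e$. Its cokernel has finite support, so it is surjective on $H^1$. Hence the rank of $p^e\colon H^1(\mathcal Q_i)\to H^1(\mathcal Q_{i+e})$ is at least
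\[
(i+1)\big(k+p-p(i+e)-1\big)\geq p(i+1)(u-i).
\]
Summing over $i$ gives $\operatorname{length}(p^eN)\geq pu^3/6$. With \eqref{eq-upper}, we obtain $u^2\leq6r/p=O(k)$. \qed

\subsection{Further remarks}

The interior hypothesis in Theorem A(2) is necessary. On the surface above, consider the boundary ray of weights $t(p,-1)$. The components of the divisor of $h$ are disjoint and have self-intersection $-2p$, so every mod $p$ form of such a weight is a constant multiple of $h^t$. A form modulo $p^m$ lifting $h^t$ has an invertible constant term at a cusp. This constant term is invariant under a fixed totally positive unit $\epsilon$ of infinite order, which forces $\epsilon^{t(p+1)}\equiv1\pmod{p^m}$. Together with the canonical lifts of $p$-power powers of $h$, this gives $\dep(t(p,-1))=v(t)+O(1)$ at fixed level. So the depth grows at most logarithmically on the boundary of the cone of Theorem 1, and linearly on the rays between this boundary and the characteristic zero cone.

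For Siegel varieties of genus $g$, write weights classically as $k_1\geq\dots\geq k_g$. The cone $\Ccal_{\GS}$ is given by $k_g\geq0$. Theorem A says that a form modulo $p^m$ which is nonzero modulo $p$ and has $k_g<0$ satisfies $m\leq c_g\sum_i|k_i|/p$, at every level prime to $p$. For $g\geq2$ there is a partial Hasse invariant of weight $(p,0,\dots,0,-1)$, so part (2) applies to a nonempty open cone of weights.

We have not determined the exact rate of growth of $\dep(t\lambda)$, even for surfaces, where Theorem D leaves a gap between $1/p$ and $1/(p-1)$. By analogy with the Cone Conjecture, one may ask whether $\limsup_t\dep(t\lambda)/t$ depends only on $\lambda$ and on the local datum $(\mathcal G,\mu)$.

\begin{thebibliography}{GK22}

\bibitem[AGT]{AGT} A. Abbes, M. Gros, T. Tsuji, \emph{The $p$-adic Simpson correspondence}, Ann. of Math. Studies 193, 2016.

\bibitem[Ale]{Ale} T. Alexandre, \emph{Vanishing results for the coherent cohomology of automorphic vector bundles over the Siegel variety in positive characteristic}, Algebra Number Theory 19 (2025).

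\bibitem[AG]{AG} F. Andreatta, E. Goren, \emph{Hilbert modular forms: mod $p$ and $p$-adic aspects}, Mem. Amer. Math. Soc. 173 (2005).

\bibitem[Ara]{Ara} D. Arapura, \emph{Frobenius amplitude and strong vanishing theorems for vector bundles}, Duke Math. J. 121 (2004).

\bibitem[Bei]{Bei} A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[BBM]{BBM} P. Berthelot, L. Breen, W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, 1982.

\bibitem[Bha]{Bha} B. Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem[BMS]{BMS} B. Bhatt, M. Morrow, P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).

\bibitem[CG]{CG} F. Calegari, D. Geraghty, \emph{Modularity lifting beyond the Taylor--Wiles method}, Invent. Math. 211 (2018).

\bibitem[CS]{CS} A. Caraiani, P. Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017).

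\bibitem[DI]{DI} P. Deligne, L. Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987).

\bibitem[DK]{DK} F. Diamond, P. Kassaei, \emph{Minimal weights of Hilbert modular forms in characteristic $p$}, Compos. Math. 153 (2017).

\bibitem[ERX]{ERX} M. Emerton, D. Reduzzi, L. Xiao, \emph{Galois representations and torsion in the coherent cohomology of Hilbert modular varieties}, J. Reine Angew. Math. 726 (2017).

\bibitem[Far]{Far} L. Fargues, \emph{La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

\bibitem[GK18]{GK18} W. Goldring, J.-S. Koskivirta, \emph{Automorphic vector bundles with global sections on $G$-$\mathtt{Zip}^{\mathcal Z}$-schemes}, Compos. Math. 154 (2018).

\bibitem[GK19]{GK19} W. Goldring, J.-S. Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. 217 (2019).

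\bibitem[GK22]{GK22} W. Goldring, J.-S. Koskivirta, \emph{Griffiths--Schmid conditions for automorphic forms via characteristic $p$}, arXiv:2211.16819.

\bibitem[GO]{GO} E. Goren, F. Oort, \emph{Stratifications of Hilbert modular varieties}, J. Algebraic Geom. 9 (2000).

\bibitem[GS]{GS} P. Griffiths, W. Schmid, \emph{Locally homogeneous complex manifolds}, Acta Math. 123 (1969).

\bibitem[Hub]{Hub} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kis]{Kis} M. Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Kos]{Kos} J.-S. Koskivirta, \emph{Cohomology vanishing for Ekedahl--Oort strata on Hilbert--Blumenthal Shimura varieties}, arXiv:2311.18562.

\bibitem[LP]{LP} K.-W. Lan, L. Pan, \emph{Some vanishing results for the rational completed cohomology of Shimura varieties}, arXiv:2603.27932.

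\bibitem[LS1]{LS1} K.-W. Lan, J. Suh, \emph{Vanishing theorems for torsion automorphic sheaves on compact PEL-type Shimura varieties}, Duke Math. J. 161 (2012).

\bibitem[LS2]{LS2} K.-W. Lan, J. Suh, \emph{Vanishing theorems for torsion automorphic sheaves on general PEL-type Shimura varieties}, Adv. Math. 242 (2013).

\bibitem[Mad]{Mad} K. Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem[Pan]{Pan} L. Pan, \emph{Completed cohomology of Hilbert modular varieties below middle degree}, arXiv:2609.27310.

\bibitem[PS]{PS} V. Pilloni, B. Stroh, \emph{Cohomologie coh\'erente et repr\'esentations galoisiennes}, Ann. Math. Qu\'ebec 40 (2016).

\bibitem[Sch13]{Sch13} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).

\bibitem[Sch15]{Sch15} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015).

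\bibitem[Zav]{Zav} B. Zavyalov, \emph{Almost coherent modules and almost coherent sheaves}, arXiv:2110.10773.

\end{thebibliography}

\end{document}
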